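# A short proof that 5/12 is the optimal ratio for secretary matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ezra, Feldman, Gravin and Tang proved that 5/12 is the optimal competitive ratio for secretary matching in general graphs with vertex arrivals. We give a short, self-contained proof of both bounds. The impossibility proof uses one explicit random graph, with no Ramsey theory and no reduction to ordinal algorithms. A single linear inequality evaluates both bounds, and it gives the exact optimal ratio for every number of vertices.

## 1. Introduction

An adversary puts weights $w_{uv}\ge 0$ on the edges of the complete graph on $n$ vertices. Missing or negative edges are treated as edges of weight zero and left out of the output. The algorithm knows $n$, and the vertices arrive in uniformly random order.

In round $t$, the $t$-th vertex reveals the weights of its edges to earlier vertices. The algorithm may then match it irrevocably to an earlier unmatched vertex. Let $\mathrm{ALG}$ be the weight collected and $\mathrm{OPT}$ the maximum weight of a matching. A randomized algorithm is *$c$-competitive* if $\mathbb E[\mathrm{ALG}]\ge c\cdot\mathrm{OPT}$ for all weights.

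**Theorem.** *For $n\ge3$, let*
$$\rho_n=\frac5{12}+\frac1{8\lfloor n/2\rfloor-4}.$$
*On $n$ vertices there is a polynomial-time $\rho_n$-competitive algorithm, and no algorithm is $c$-competitive for any $c>\rho_n$.*

The case $n\le2$ is trivial. So the ratio $5/12$ is attained on all graphs, and no larger constant is.

### Previous work

Kesselheim, Radke, Tönnis and Vöcking [6] obtained the optimal ratio $1/e$ for bipartite graphs in which only one side arrives online. For general graphs, the tight constant $5/12$ is the main theorem of Ezra, Feldman, Gravin and Tang [3]. Their separate result on edge arrivals, made polynomial-time in [7], is not our subject.

The analysis of the algorithm in [3] solves a recurrence and estimates a sum by an integral, which gives $5/12-o(1)$. Small graphs are then padded with dummy vertices.

The impossibility proof in [3] has four stages:

1. It changes the objective to matching the two most valuable vertices.
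2. It makes the algorithm independent of its history.
3. Following [2], it applies the infinite hypergraph Ramsey theorem to make the algorithm ordinal, that is, comparison-based.
4. It finds the best ordinal algorithm by studying partial derivatives, and evaluates it.

The only alternative I know is due to Gravin, Sun and Tang [5]. Their general reduction can replace the Ramsey argument. It constructs a distribution on integers of tower size, and it leaves the ordinal problem to be solved.

### What is new

* **A hard instance that can be analysed directly.** The weight of an edge depends only on the *smaller* of its endpoints' values. This hides the largest value, and a random scale then hides the second largest. One short lemma (Lemma 3) replaces stages 2 and 3.
* **One calculation for both bounds.** Lemma 1 replaces stage 4 and also evaluates the algorithm. No recurrence is solved, no integral is estimated, and no padding is needed.
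* **The exact ratio for each $n$.** A different treatment of odd rounds makes the two bounds coincide. To my knowledge, the optimal ratio was previously known only in the limit.

Several ingredients are borrowed. Proposing along the current optimal matching is from [6]. The invariant in Lemma 2 and the first case of its proof are from [3]. Uniform values with an unknown scale were used for the single-choice problem by Stewart [9], Samuels [8] and Ferguson [4]. Bounding secretary algorithms by linear programs is due to Buchbinder, Jain and Singh [1]. No result of these papers is assumed below.

## 2. One inequality

For a vector $y=(y_1,\dots,y_{n-1})\ge0$, put
$$\operatorname{val}(y)=\binom n2^{-1}\sum_{t=1}^{n-1}t\,y_t,$$
and consider the constraints
$$t\,y_t+2\sum_{s<t}y_s\le t\qquad(1\le t\le n-1).\tag{1}$$
In both applications, $y_t$ is the probability of accepting a currently optimal edge that appears in round $t+1$.

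**Lemma 1.** *If $y\ge0$ satisfies (1), then $\operatorname{val}(y)\le\rho_n$. Equality holds if $y_t=0$ for $t<n/2$ and (1) is tight for $t\ge n/2$.*

*Proof.* Multiply constraint $t$ by $\lambda_t=\max(2t-n,0)$ and sum. The coefficient of $y_s$ is
$$s\lambda_s+2\sum_{t=s+1}^{n-1}\lambda_t\ \ge\ s(2s-n)+2\sum_{t=s+1}^{n-1}(2t-n)=(n-2)s,$$
because the last sum has $n-1-s$ terms with average $s$. Equality holds for $s\ge n/2$. Hence
$$(n-2)\binom n2\operatorname{val}(y)\le\sum_{t=\lceil n/2\rceil}^{n-1}t(2t-n),$$
with equality under the stated conditions.

Evaluate the right side using $\sum_{t=1}^{m-1}t(2t-n)=m(m-1)(4m-2-3n)/6$. The resulting bound on $\operatorname{val}(y)$ is $\frac13+\frac{n+2}{12(n-1)}$ for even $n$ and $\frac13+\frac{n+1}{12(n-2)}$ for odd $n$. In both cases this is $\rho_n$. ∎

## 3. The algorithm

Let $v_t$ be the $t$-th arrival, and let $V_t=\{v_1,\dots,v_t\}$. For each vertex set $S$, fix a maximum-weight matching $M_S$ on $S$ that leaves at most one vertex uncovered.

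Ties are broken using vertex names, so $M_S$ does not depend on the arrival order. If the vertices have no names, assign them $1,\dots,n$ in uniformly random order as they arrive. This naming is independent of the arrival order, and we condition on it.

Call a vertex *free* if it has been neither matched nor discarded.

> **Algorithm.** Do nothing in the first $k=\lceil n/2\rceil$ rounds. In each round $t>k$:
>
> 1. If $v_t$ has a partner in $M_{V_t}$ and that partner is free, match them.
> 2. If $M_{V_t}$ leaves a vertex other than $v_t$ uncovered, discard that vertex with probability $2/(t-1)$.

Discarding a vertex that is not free has no effect. The algorithm computes at most one maximum-weight matching per round, so it runs in polynomial time. The purpose of step 2 is to make all vertices equally likely to be free.

**Lemma 2.** *Define $y_k=1$ and $t\,y_t=1+(t-3)y_{t-1}$ for $t>k$. For every $t\ge k$, every $t$-set $S$ and every $u\in S$,*
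$$\Pr[u\text{ is free after round }t\mid V_t=S]=y_t.$$

*Proof.* This is clear for $t=k$. Let $t>k$ and condition on $V_t=S$, so that $v_t$ is uniform in $S$. Given also $v_t=v$, the earlier arrivals are a uniformly random ordering of $S\setminus\{v\}$. By induction, each of them is free before round $t$ with probability $p=y_{t-1}$.

We add up, over the $t$ choices of $v$, the probability that $u$ is free after round $t$.

* Suppose $u$ has a partner $u'$ in $M_S$. The probability is $1-p$ if $v=u$, is $0$ if $v=u'$, and is $p$ otherwise.
* Suppose $u$ is uncovered. The probability is $1$ if $v=u$, and is $p\left(1-\frac2{t-1}\right)$ otherwise.

In both cases the sum is $1+(t-3)p=t\,y_t$. ∎

Set $y_t=0$ for $t<k$. The recurrence can be written as
$$t(1-y_t)=(t-1)(1-y_{t-1})+2y_{t-1}.$$
Summing gives $t(1-y_t)=2\sum_{s<t}y_s$ for $t\ge k$. So (1) is tight for these $t$, and Lemma 1 gives $\operatorname{val}(y)=\rho_n$.

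Now consider a round $t>k$. Given $V_t=S$, each edge of $M_S$ contains $v_t$ with probability $2/t$. Its other endpoint is then free with probability $y_{t-1}$, by Lemma 2.

Each edge of an overall optimal matching lies inside $V_t$ with probability $\binom t2/\binom n2$, so $\mathbb E[w(M_{V_t})]\ge\mathrm{OPT}\cdot\binom t2/\binom n2$. Therefore
$$\mathbb E[\mathrm{ALG}]\ \ge\ \sum_{t=k+1}^n\frac{2y_{t-1}}t\cdot\frac{\binom t2}{\binom n2}\,\mathrm{OPT}=\operatorname{val}(y)\,\mathrm{OPT}=\rho_n\,\mathrm{OPT}.$$
This proves the first half of the theorem.

## 4. No algorithm does better

Fix $n$ and let $L$ be large. Constants in $O(\cdot)$ depend only on $n$.

**The instance.** Give each vertex $v$ an independent value $U_v$, uniform on $(0,1)$. Independently, draw $\theta$ uniformly from $[0,L]$. Set
$$w_{uv}=\bigl(e^{\theta}\min(U_u,U_v)\bigr)^{L}.$$
We show that every algorithm satisfies
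$$\mathbb E[\mathrm{ALG}/\mathrm{OPT}]\le\rho_n+O(1/L).\tag{2}$$
For a $c$-competitive algorithm the left side is at least $c$. Letting $L\to\infty$ then gives $c\le\rho_n$.

Number the vertices $1,\dots,n$ in order of arrival. The values $U_1,\dots,U_n$ are still independent and uniform, and $(U_1,\dots,U_n,\theta)$ is independent of the arrival order and the algorithm's coins. We may therefore fix the order and the coins. The decisions in the first $t$ rounds are then functions of the weights among vertices $1,\dots,t$.

Among vertices $1,\dots,t$, let the *leader* $\ell_t$ be the one with the largest value. For $t\ge2$, let $P_t$ be the pair with the two largest values, and call these values $H_t>Y_t$. Almost surely, $P_t$ is the unique heaviest edge seen so far.

### The past says almost nothing about the future

At time $t$, call an event

* a *past event* if it is determined by $\ell_t$ and the weights among vertices $1,\dots,t$;
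* a *future event* if it is determined by $Z_t=(H_t,Y_t,U_{t+1},\dots,U_n)$.

**Lemma 3.** *Let $2\le t\le n$. If $A$ is a past event and $B$ is a future event at time $t$, then*
$$\bigl|\Pr[A\cap B]-\Pr[A]\Pr[B]\bigr|\le 2/L.$$

*Proof.* Put $D_i=\min(U_i/Y_t,1)$ for $i\le t$, and let $D=(\ell_t,D_1,\dots,D_t)$. Given $Z_t$, the positions of $H_t$ and $Y_t$ form a uniformly random ordered pair, and the other $t-2$ values are independent and uniform on $(0,Y_t)$. So the conditional law of $D$ does not depend on $Z_t$. Hence $(D,\theta)$ is independent of $Z_t$.

For $i<j\le t$ we have $\min(U_i,U_j)\le Y_t$, and so
$$w_{ij}=\bigl(e^{\theta+\ln Y_t}\min(D_i,D_j)\bigr)^L.$$
Thus $\mathbf 1_A=f(D,\theta+\ln Y_t)$ for some $\{0,1\}$-valued function $f$. Define an event $A'$ by $\mathbf 1_{A'}=f(D,\theta)$. It is independent of $B$.

Shifting the uniform distribution on $[0,L]$ by $x$ changes the probability of any set by at most $|x|/L$. Writing $U=(U_1,\dots,U_n)$, we get $|\Pr[A\mid U]-\Pr[A'\mid U]|\le|\ln Y_t|/L$. Since $B$ is determined by $U$ and is independent of $A'$,
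$$\bigl|\Pr[A\cap B]-\Pr[A]\Pr[B]\bigr|=\Bigl|\mathbb E\bigl[(\mathbf 1_A-\mathbf 1_{A'})(\mathbf 1_B-\Pr[B])\bigr]\Bigr|\le\frac{\mathbb E|\ln Y_t|}{L}.$$
Finally, $U_1U_2\le Y_t\le1$ gives $\mathbb E|\ln Y_t|\le2$. ∎

### Every algorithm nearly obeys (1)

We use two past events at time $t$:

* $A_t$: the leader $\ell_t$ is matched by the end of round $t$;
* $C_t$: the algorithm selects the edge $P_t$ in round $t$.

We also use three future events at time $t$, whose probabilities follow by symmetry:
$$\Pr[U_{t+1}>Y_t]=\frac2{t+1},\qquad\Pr[U_{t+1}<H_t]=\frac t{t+1},\qquad\Pr[P_t=P_n]=\frac{\binom t2}{\binom n2}.$$
The third is a future event because it says that $U_j<Y_t$ for all $j>t$.

Put $a_t=\Pr[A_t]$, and now define $y_t\ge0$ by $\Pr[C_{t+1}]=2y_t/(t+1)$. Let $2\le t<n$.

If $C_{t+1}$ occurs, then $P_{t+1}$ contains the new vertex, so $P_{t+1}=\{\ell_t,t+1\}$. This requires that $U_{t+1}>Y_t$ and that $A_t$ fails. By Lemma 3,
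$$y_t\le1-a_t+O(1/L).\tag{3}$$

The events $C_{t+1}$ and $A_t\cap\{U_{t+1}<H_t\}$ are disjoint, and each implies $A_{t+1}$. By Lemma 3,
$$(t+1)\,a_{t+1}\ge2y_t+t\,a_t-O(1/L).\tag{4}$$

Both inequalities also hold for $t=1$, since $a_1=0$ and $a_2=y_1\le1$.

Summing (4) gives $t\,a_t\ge2\sum_{s<t}y_s-O(1/L)$. Together with (3), this gives
$$t\,y_t+2\sum_{s<t}y_s\le t+O(1/L).$$
So $y$ satisfies (1) after division by $1+O(1/L)$, and Lemma 1 yields $\operatorname{val}(y)\le\rho_n+O(1/L)$.

The algorithm selects $P_n$ in round $t$ exactly when $C_t$ occurs and $P_t=P_n$. By Lemma 3 once more,
$$\Pr[P_n\text{ is selected}]=\sum_{t=2}^n\frac{2y_{t-1}}t\cdot\frac{\binom t2}{\binom n2}+O(1/L)=\operatorname{val}(y)+O(1/L).$$

It remains to bound the contribution of the other edges. Let $R$ be the ratio of the third largest of all $n$ values to the second largest. Every edge other than $P_n$ has weight at most $R^L\,w(P_n)\le R^L\,\mathrm{OPT}$. The variable $R$ is distributed as the maximum of $n-2$ independent uniform variables on $(0,1)$, so $\mathbb E[R^L]=(n-2)/(n-2+L)$. Therefore
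$$\mathbb E[\mathrm{ALG}/\mathrm{OPT}]\le\Pr[P_n\text{ is selected}]+n\,\mathbb E[R^L]\le\rho_n+O(1/L).$$
This is (2), and the theorem is proved. ∎

## 5. Remarks

**Real weights are inessential.** In Section 4, round every weight down to an integer power of 2. The algorithm's decisions are still functions of the unrounded weights, so the only change is that $R^L$ becomes $2R^L$. The upper bound thus holds on a countable family of instances, where no measurability assumption on the algorithm is needed.

**Comparison-based algorithms.** Lemma 2 does not use the optimality of $M_S$. The greedy matching needs only comparisons between edges, leaves at most one vertex uncovered, and has at least half the optimal weight. Using it as $M_S$ gives ratio $\rho_n/2>5/24$, which recovers the comparison-based guarantee of [3].
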